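\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ga}{\Gamma}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mcan}{\mu_{\mathrm{can}}}
\newcommand{\mad}{\mu_{\mathrm{ad}}}

\begin{document}

\title[Admissible invariants in genus 3]{A short proof of the sharp bounds for admissible invariants in genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinkir determined the best lower bounds for Zhang's invariants $\varphi$, $\lambda$ and $\epsilon$ of polarized metrized graphs of genus $3$. We give a short proof of his theorem. A formula in terms of spanning forests replaces the classification of the graphs, and the six-variable inequality behind the bound $\varphi\geq\frac{17}{288}\ell$ is proved by hand, without cases.
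\end{abstract}

\maketitle

\section{Introduction}

The invariants $\varphi$, $\lambda$ and $\epsilon$ of a polarized metrized graph, or pm-graph, were introduced by S.~Zhang \cite{Zh1,Zh2}. They are local terms in his formulas involving the admissible dualizing sheaf of a curve, and lower bounds for $\varphi$ lead to effective forms of the Bogomolov conjecture.

For pm-graphs of genus $3$ and total length $\ell$, X.~Faber proved that $\varphi\geq\frac{2}{81}\ell$, and proposed the constant $\frac{17}{288}$ on computational evidence \cite[Theorem 3.4 and Remark 5.1]{Fa}. Z.~Cinkir bounded $\varphi$ and $\lambda$ from below in every genus $\geq2$ in \cite{C1}, and confirmed Faber's constant in \cite{C2}. We state the result of \cite{C2} in a form that keeps track of bridges. Write $g=g(\ga)$ for the first Betti number of $\ga$, write $\delta_1$ for the total length of its bridges, and put $\delta_0=\ell-\delta_1$.

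\begin{theorem}[Cinkir]\label{main}
Every pm-graph $(\ga,\bq)$ of genus $3$ satisfies
\[
\varphi\geq\tfrac{17}{288}\ell,\qquad \lambda\geq\tfrac{3}{28}\ell,\qquad \epsilon\geq\tfrac29\ell .
\]
More precisely, if $g=0$, then $\varphi=\frac43\ell$, $\lambda=\frac27\ell$ and $\epsilon=\frac53\ell$. If $1\leq g\leq3$, then
\[
\varphi\geq c_g\delta_0+\tfrac43\delta_1,\qquad
\lambda\geq\tfrac{3}{28}\delta_0+\tfrac27\delta_1,\qquad
\epsilon\geq\tfrac29\delta_0+\tfrac53\delta_1,
\]
where $c_1=\frac19$, $c_2=\frac{7}{81}$ and $c_3=\frac{17}{288}$. For each such $g$, each of these three bounds is attained by a pm-graph with $\ell=\delta_0>0$.
\end{theorem}

The proof in \cite{C2}, which is the only earlier one we know, computes the invariants for $41$ types of pm-graphs. Its hardest step concerns the tetrahedral graph, where a quartic form in six variables is shown to be nonnegative by means of eight large polynomial identities, one for each of eight regions. The present proof has three steps:

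(i) We express the invariants of all pm-graphs of genus $3$ at once through spanning forests with two components (Theorem \ref{formulas}). The bounds for $\lambda$ and $\epsilon$ can be read off.

(ii) We group the edges by their classes in $H^1(\ga,\FF_2)$ (Lemma \ref{classes}). This reduces the bound for $\varphi$ to one inequality for each $g$, with no list of graphs.

(iii) We prove the quartic inequality by reducing it to an estimate that is linear in three auxiliary variables (Lemma \ref{quartic}).

Several ingredients are known. The passage from Zhang's invariants to the invariants $\tau$ and $\theta$ below is due to Cinkir \cite{C1}. Lemma \ref{tau} is a reformulation of the two-forest identities of Kassel and Wilson \cite[Section 2]{KW} and of Richman, Shokrieh and Wu \cite[Theorem C]{RSW}; the latter authors point out the link with $\tau$. The counting argument in its proof goes back to \cite{LC,My}. The grouping in (ii) corresponds to the C1-sets of Caporaso and Viviani \cite{CV} and to the conorms of Conway and Sloane \cite{CS}. A similar reduction appears in Wang's recent uniform lower bound for $\tau$ \cite{W}. The arrangement of the six variables in three pairs is already visible in \cite{C2}. We prove everything that we use, apart from the two standard facts (A) and (B) below.

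\section{pm-graphs and their spanning forests}

Let $\ga$ be a finite connected graph with vertex set $V$, edge set $E$ and edge lengths $L_e>0$. Loops and multiple edges are allowed. Thus $\ell=\sum_eL_e$ and $g=|E|-|V|+1$. Given $\bq:V\to\mathbb{Z}_{\geq0}$, let $K$ be the divisor with coefficients
\[
K(v)=\val(v)-2+2\bq(v),
\]
where $\val$ denotes the valence. One calls $(\ga,\bq)$ a \emph{pm-graph} if all $K(v)\geq0$, and its \emph{genus} is $g+\sum_v\bq(v)$. From now on the genus is $3$, so that $g\leq3$ and $\deg K=4$.

Let $r(x,y)$ be the effective resistance between points of $\ga$. For an edge $e$ with end points $e^-$ and $e^+$, put $r_e=r(e^-,e^+)$. The canonical measure and Zhang's admissible measure \cite[Lemma 3.7]{Zh1} are
\[
\mcan=\sum_{v\in V}\Big(1-\frac{\val(v)}2\Big)\delta_v+\sum_{e\in E}\frac{L_e-r_e}{L_e^2}\,dx|_e,
\qquad \mad=\frac{2\mcan+\delta_K}{6},
\]
where $\delta_v$ is the unit mass at $v$ and $\delta_K=\sum_vK(v)\delta_v$. Write $r(\mu,\nu)=\iint r(x,y)\,d\mu(x)\,d\nu(y)$. In genus $3$ the invariants are defined by
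\begin{gather*}
\theta=r(\delta_K,\delta_K),\qquad \epsilon=r(\delta_K,\mad),\qquad Z=\tfrac12r(\mad,\mad),\\
\varphi=9Z-\tfrac14(\epsilon+\ell),\qquad \lambda=\tfrac1{21}\varphi+\tfrac1{12}(\epsilon+\ell).
\end{gather*}

The \emph{weight} of a spanning forest $F$ is $w(F)=\prod_{e\notin F}L_e$. Let $C>0$ be the total weight of the spanning trees. For vertices $u,v,y$, let $[u|v]$, respectively $[u|v|y]$, be the total weight of the spanning forests with two, respectively three, components in which the listed vertices lie in different components. It is zero if two of the listed vertices coincide. We use the following facts.

\smallskip
\textbf{(A)} (\cite[Theorem 14.1 and Lemma 14.4]{BR}.) The measure $\mcan$ has total mass $1$. For $y\in V$, the function $r(\cdot,y)$ is continuous, and on each edge $e$ it is quadratic with second derivative $-2(L_e-r_e)/L_e^2$. There is a constant $\tau$ such that, for every $y\in\ga$,
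\[
\tau=\frac14\int_\ga\big(\partial_xr(x,y)\big)^2dx=\frac12\int_\ga r(x,y)\,d\mcan(x).
\]

\textbf{(B)} (The matrix-tree theorem, applied to the $1\times1$ and $2\times2$ principal minors of the inverse of the reduced Laplacian; see \cite[Section 2]{KW}.) We have $[u|v]=C\,r(u,v)$ and
\[
[u|v|y]=C\Big(r(u,y)\,r(v,y)-\tfrac14\big(r(u,y)+r(v,y)-r(u,v)\big)^2\Big).
\]

A \emph{two-forest} is a spanning forest $F$ with exactly two components. Let $n(F)\geq1$ be the number of edges of $\ga$ joining one component to the other.

\begin{lemma}\label{tau}
With the sum taken over all two-forests,
\[
\tau=\frac{\ell}{12}-\frac1{6C}\sum_F\big(n(F)-2\big)w(F).
\]
\end{lemma}

\begin{proof}
Fix $y\in V$. Let $m_e$ and $d_e$ be the mean and the difference of $r(e^+,y)$ and $r(e^-,y)$. By (A), on the edge $e=[0,L_e]$ the function $r(x,y)$ exceeds the linear interpolation of its end values by $(L_e-r_e)x(L_e-x)/L_e^2$. The two integrals in (A) therefore give
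\begin{align*}
\tau&=\sum_e\Big(\frac{d_e^2}{4L_e}+\frac{(L_e-r_e)^2}{12L_e}\Big),\\
2\tau&=\sum_vr(v,y)+\sum_e\Big(-\frac{r_em_e}{L_e}+\frac{(L_e-r_e)^2}{6L_e}\Big).
\end{align*}
By (B), $[e^-|e^+|y]=C(r_em_e-\frac14d_e^2-\frac14r_e^2)$. Adding the two equations, we get
\[
3\tau=\frac\ell4-\frac12\sum_er_e+\frac1C\Big(\sum_v[v|y]-\sum_e\frac{[e^-|e^+|y]}{L_e}\Big).
\]
For a two-forest $F$, consider the component that does not contain $y$. The first sum in parentheses counts $w(F)$ once for each of its vertices. The second counts $w(F)=w(F-e)/L_e$ once for each of its edges $e$. This component is a tree, so the difference of the two sums is $\sum_Fw(F)$. Finally, $C\sum_er_e=\sum_e[e^-|e^+]=\sum_Fn(F)w(F)$.
\end{proof}

Let $W_n$ be the total weight of the two-forests $F$ such that $n(F)=n$ and $K$ has positive degree on both components of $F$. The next proof shows that the second condition is automatic unless $n=2$.

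\begin{theorem}\label{formulas}
For every pm-graph of genus $3$,
\begin{align*}
\varphi&=\frac19\delta_0+\frac43\delta_1+\frac{6W_2-2W_3-7W_4}{9C},\\
\lambda&=\frac3{28}\delta_0+\frac27\delta_1+\frac{4W_2+W_3}{28C},\\
\epsilon&=\frac29\delta_0+\frac53\delta_1+\frac{12W_2+5W_3+4W_4}{9C}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\kappa_1,\kappa_2\geq0$ be the degrees of $K$ on the components of a two-forest $F$, so that $\kappa_1+\kappa_2=4$. By (B),
\[
\theta=\frac2C\sum_F\kappa_1\kappa_2\,w(F).
\]
Summing $K(v)$ over the vertex set $U$ of the $i$th component gives $\kappa_i=n(F)-2+2g_i$, where $g_i\geq0$ is $\sum_{v\in U}\bq(v)$ plus the first Betti number of the subgraph of $\ga$ induced on $U$. Hence $n(F)\leq4$. The two degrees are $1,3$ if $n(F)$ is odd, and they are $2,2$ if $n(F)=4$. If $n(F)=2$, they are $2,2$ or $0,4$, and in the latter case $F$ contributes neither to $\theta$ nor to the sum in Lemma \ref{tau}. The two-forests with $n(F)=1$ arise, each exactly once, by deleting a bridge from a spanning tree, so $W_1=C\delta_1$. Thus
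\begin{equation}\label{tautheta}
\tau=\frac{\delta_0}{12}+\frac{\delta_1}4-\frac{W_3+2W_4}{6C},\qquad
\theta=6\delta_1+\frac{8W_2+6W_3+8W_4}{C}.
\end{equation}
By (A), $r(\mcan,\mcan)=2\tau$ and $r(\mcan,\delta_K)=8\tau$. So the definitions give $Z=\frac59\tau+\frac1{72}\theta$ and
\[
\epsilon=\frac83\tau+\frac\theta6,\qquad
\varphi=\frac{13}3\tau+\frac\theta{12}-\frac\ell4,\qquad
\lambda=\frac37\tau+\frac\theta{56}+\frac\ell{14}.
\]
Substituting \eqref{tautheta} finishes the proof.
\end{proof}

The lower bounds for $\lambda$ and $\epsilon$ in Theorem \ref{main} follow, because $W_n\geq0$. They are attained by a single vertex with $g$ loops and $\bq=3-g$, which has no two-forests.

To bound $\varphi$, we have to bound $2W_3+7W_4$ from above. Let $H_1(\ga,\FF_2)\subseteq\FF_2^E$ be the space of cycles modulo $2$. The \emph{class} of an edge $e$ is the linear form on this space that takes a cycle to its coefficient at $e$. It is a vector in $H^1(\ga,\FF_2)\cong\FF_2^g$, and it is zero exactly when $e$ is a bridge. The \emph{length} of a vector is the total length of the edges in that class. The lengths of the nonzero vectors add up to $\delta_0$.

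\begin{lemma}\label{classes}
Give each set of nonzero vectors of $H^1(\ga,\FF_2)$ the product of their lengths as its weight.
\begin{enumerate}
\item[(a)] $C$ is the total weight of the unordered bases.
\item[(b)] For $n\geq3$, $W_n$ is the total weight of the spanning sets of $g+1$ nonzero vectors whose unique linear relation has $n$ terms.
\item[(c)] If $g=3$, some nonzero vector has length $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes of the edges in a set $S\subseteq E$ span $H^1(\ga,\FF_2)$ if and only if no nonzero cycle avoids $S$, that is, if and only if $E\setminus S$ is the edge set of a spanning forest $F$. This forest has $|S|-g+1$ components. Taking $|S|=g$ gives (a).

If $|S|=g+1$, these classes satisfy exactly one nontrivial relation. It is the sum over the $n(F)$ edges joining the two components, since every cycle contains an even number of those edges. In particular, $n(F)\geq3$ if and only if the $g+1$ classes are nonzero and distinct. This gives (b).

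For (c), repeatedly delete a vertex of valence $1$ together with its edge, or merge the two edges at a vertex of valence $2$. This changes neither the cycle space nor the set of nonzero classes that occur. In the end all valences are at least $3$, so $2|E|\geq3|V|=3(|E|-2)$ and $|E|\leq6$. But there are seven nonzero vectors.
\end{proof}

\section{The cases $g(\ga)=0$ and $g(\ga)=1$}

A two-forest omits $g+1$ edges, so $W_n=0$ for $n>g+1$. If $g=0$, then also $\delta_1=\ell$, and Theorem \ref{formulas} gives $\varphi=\frac43\ell$, $\lambda=\frac27\ell$ and $\epsilon=\frac53\ell$. If $g=1$, it gives $\varphi\geq\frac19\delta_0+\frac43\delta_1$, with equality for one loop at a vertex with $\bq=2$.

\section{The case $g(\ga)=2$}

Here $W_4=0$. Let $a,b,c$ be the lengths of the three nonzero vectors. By Lemma \ref{classes} and the arithmetic-geometric mean inequality,
\[
9W_3=9abc\leq(a+b+c)(ab+bc+ca)=\delta_0C.
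\]
Hence $\varphi\geq\frac7{81}\delta_0+\frac43\delta_1$ by Theorem \ref{formulas}. Equality holds for two vertices joined by three edges of equal length, with $\bq=1$ at one of the vertices.

\section{The case $g(\ga)=3$}

By Lemma \ref{classes}(c), there is a vector $\omega\neq0$ of length $0$. Choose a basis $\xi_1,\xi_2,\xi_3$ with sum $\omega$. The other six nonzero vectors form three pairs $\{\xi_i,\xi_i+\omega\}$. Let $a_i$ and $b_i$ be the lengths of $\xi_i$ and $\xi_i+\omega$, and put
\[
s_i=a_i+b_i,\qquad p_i=a_ib_i,\qquad s=s_1+s_2+s_3=\delta_0.
\]
Given an index $i$, we denote the other two by $j$ and $k$.

Three distinct nonzero vectors form a basis unless their sum is zero. So a basis chosen from our six vectors consists of a pair and one more vector, or of one vector from each pair with an even number of the form $\xi_i+\omega$. By Lemma \ref{classes}(a),
\begin{equation}\label{C}
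\begin{gathered}
C=T+\sum_ip_i(s_j+s_k),\quad\text{where}\\
T=a_1a_2a_3+a_1b_2b_3+b_1a_2b_3+b_1b_2a_3.
\end{gathered}
\end{equation}
Any four of the six vectors span. If they form two pairs, their sum is zero and their relation has four terms. Otherwise their sum is nonzero and their relation has three terms. By Lemma \ref{classes}(b),
\begin{equation}\label{W}
W_3=\sum_ip_is_js_k,\qquad W_4=p_1p_2+p_1p_3+p_2p_3.
\end{equation}
The following is the quartic inequality of \cite{C2}.

\begin{lemma}\label{quartic}
For all real $a_i,b_i\geq0$, the polynomials \eqref{C} and \eqref{W} satisfy
\[
15\,sC\geq64\,W_3+224\,W_4 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that all $a_i,b_i>0$. Multiplying \eqref{C} by $s$ gives $sC=sT+2W_3+M+N$, where
\[
M=\sum_ip_is_i(s_j+s_k),\qquad N=\sum_ip_i(s_j^2+s_k^2).
\]
Since $s_i^2\geq4p_i$, both $(p_i+p_j)s_is_j$ and $p_is_j^2+p_js_i^2$ are at least $8p_ip_j$. So $M\geq8W_4$ and $N\geq8W_4$, whence $13M+15N\geq224W_4$. It remains to show that
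\begin{equation}\label{rest}
34W_3-2M\leq15\,sT .
\end{equation}

Put $P=\frac14s_1s_2s_3$, $x_i=(a_i-b_i)/s_i$ and $t_i=1-x_i^2=4p_i/s_i^2>0$. All our polynomials are symmetric in the three indices, so we may assume that $t_3$ is the smallest $t_i$. As $|x_3|\leq1$,
\begin{equation}\label{T}
T=P(2+2x_1x_2x_3)\geq P(2-x_1^2-x_2^2)=P(t_1+t_2).
\end{equation}
Substituting $p_i=\frac14t_is_i^2$ in the left side of \eqref{rest} gives
\[
34W_3-2M=P\sum_it_ih_i,\qquad\text{where}\quad
h_i=34s_i-\frac{2s_i^2}{s_j}-\frac{2s_i^2}{s_k}.
\]
For $u,v>0$, the arithmetic-geometric mean inequality gives $2u^2/v+2v\geq4u$ and $2u^2/v+15v\geq2\sqrt{30}\,u\geq10u$. Therefore
\[
h_i\leq26s_i+2(s_j+s_k)\qquad\text{and}\qquad h_i\leq14s_i+15(s_j+s_k).
\]
The first estimate shows that $h_1+h_2+h_3\leq30s$, and the second that $h_i\leq15s$. Consequently,
\begin{align*}
\sum_it_ih_i&=(t_1-t_3)h_1+(t_2-t_3)h_2+t_3(h_1+h_2+h_3)\\
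&\leq15s(t_1+t_2-2t_3)+30st_3=15s(t_1+t_2).
\end{align*}
Together with \eqref{T}, this proves \eqref{rest}.
\end{proof}

The lemma says that $(2W_3+7W_4)/C\leq\frac{15}{32}\delta_0$. By Theorem \ref{formulas},
\[
\varphi\geq\frac19\Big(1-\frac{15}{32}\Big)\delta_0+\frac43\delta_1=\frac{17}{288}\delta_0+\frac43\delta_1 .
\]
The complete graph on four vertices with unit edge lengths has $\ell=\delta_0=6$, $C=16$, $W_2=0$, $W_3=12$ and $W_4=3$. For this graph, $\varphi=\frac{17}{48}=\frac{17}{288}\ell$.

We have now obtained the sharp bounds for every $g$. Since $\frac43>\frac19>\frac7{81}>\frac{17}{288}$, $\frac27>\frac3{28}$ and $\frac53>\frac29$, they imply the three bounds in terms of $\ell$. The proof of Theorem \ref{main} is complete.

We end by recovering two secondary bounds of \cite{C2} for $g=3$, which are not needed for the theorem.

\begin{remark}
With the notation in the proof of Lemma \ref{quartic},
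\[
10W_3-2M=P\sum_it_i(h_i-24s_i)\leq2sP\sum_it_i\leq3sP(t_1+t_2)\leq3sT.
\]
Since $M+3N\geq32W_4$, we obtain $3sC\geq16W_3+32W_4$, which is the other six-variable inequality proved in \cite{C2}. By \eqref{tautheta}, it gives $\tau\geq\frac5{96}\ell$.
\end{remark}

\begin{remark}
Suppose that at most five nonzero vectors have positive length, as for the types II, VIII and XIII of \cite[Section 6]{C2}. Say $p_3=0$, and put $Q=p_1s_2+p_2s_1$. Then $W_3=s_3Q$ and $16W_4\leq(s_1+s_2)Q$. When all $s_i>0$, \eqref{C} and \eqref{T} give $C-Q\geq(1/s_1+1/s_2)W_3\geq4W_3/s$. Hence $sC\geq5W_3+16W_4$, and by continuity this also holds when some $s_i=0$. It follows that $2W_3+7W_4\leq\frac7{16}sC$, and so $\varphi\geq\frac1{16}\ell$.
\end{remark}

\begin{thebibliography}{RSW}

\bibitem[BR]{BR} M. Baker and R. Rumely, \emph{Harmonic analysis on metrized graphs}, Canad. J. Math. 59 (2007), 225--275.

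\bibitem[CV]{CV} L. Caporaso and F. Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010), 129--171.

\bibitem[C1]{C1} Z. Cinkir, \emph{Zhang's conjecture and the effective Bogomolov conjecture over function fields}, Invent. Math. 183 (2011), 517--562.

\bibitem[C2]{C2} Z. Cinkir, \emph{Admissible invariants of genus 3 curves}, arXiv:1405.7413.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A 436 (1992), 55--68.

\bibitem[Fa]{Fa} X. W. C. Faber, \emph{The geometric Bogomolov conjecture for curves of small genus}, Experiment. Math. 18 (2009), 347--367; arXiv:0803.0855.

\bibitem[KW]{KW} A. Kassel and D. B. Wilson, \emph{The looping rate and sandpile density of planar graphs}, Amer. Math. Monthly 123 (2016), 19--39; arXiv:1402.4169.

\bibitem[LC]{LC} C. J. Liu and Y. Chow, \emph{Enumeration of forests in a graph}, Proc. Amer. Math. Soc. 83 (1981), 659--662.

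\bibitem[My]{My} W. Myrvold, \emph{Counting $k$-component forests of a graph}, Networks 22 (1992), 647--652.

\bibitem[RSW]{RSW} H. Richman, F. Shokrieh and C. Wu, \emph{Counting two-forests and random cut size via potential theory}, arXiv:2308.03859.

\bibitem[W]{W} R. Wang, \emph{Uniform positivity of the tau invariant of metrized graphs}, arXiv:2610.04994.

\bibitem[Zh1]{Zh1} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.

\bibitem[Zh2]{Zh2} S. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
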